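\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\CC{{\mathbb{C}}}
\newcommand\ZZ{{\mathbb{Z}}}
\newcommand\QQ{{\mathbb{Q}}}
\newcommand\FF{{\mathbb{F}}}
\newcommand\PP{{\mathbb{P}}}
\newcommand\OO{{\mathcal{O}}}
\newcommand\cY{{\mathcal{Y}}}
\newcommand\cZ{{\mathcal{Z}}}
\newcommand\cU{{\mathcal{U}}}
\newcommand\cW{{\mathcal{W}}}
\newcommand\rat{\dashrightarrow}
\DeclareMathOperator{\Van}{Van}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spe}{sp}

\begin{document}
\title[Rational images of Calabi--Yau complete intersections]
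{On the rational images of Calabi--Yau complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a dominant rational map from a very general complex Calabi--Yau complete intersection of dimension at least three is birational unless its target is rationally connected.
\end{abstract}
\maketitle

\section{Introduction}

Let $Y\subset \PP^N$ be a very general complex complete intersection of dimension $n\geq 2$ which is not uniruled. Linear projections map $Y$ onto projective spaces, and one expects all other proper images of $Y$ to be nearly as simple. The work of Guerra--Pirola \cite{GP} and Lee--Pirola \cite{LP} leads to the following statement.

\begin{conjecture}\label{conj}
If $Y\rat Z$ is a dominant rational map which is not birational, then $Z$ is rationally connected.
\end{conjecture}

For surfaces of general type in $\PP^3$ the answer is known.

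\begin{theorem}\cite{LP}
Conjecture \ref{conj} holds for surfaces of degree at least $5$ in $\PP^3$.
\end{theorem}

Results on morphisms from hypersurfaces of higher dimension can be found in \cite{LLZ}. When $K_Y$ is ample, a monodromy argument and the canonical embedding show that a proper image has no nonzero regular $n$-form. This first step is unavailable when $K_Y$ is trivial, and varieties with trivial canonical class often do dominate each other. Examples come from isogenies, from elliptic fibrations, from the free quotients of the Fermat quintic, and from the self-maps constructed by Voisin \cite{Voisin04}.

For Calabi--Yau complete intersections, X.~Chen excluded the case $Z=Y$ (see also Dedieu \cite{Dedieu}).

\begin{theorem}\cite{Chen10,Chen13}
A very general Calabi--Yau complete intersection of dimension at least $2$ has no dominant rational self-map of degree greater than $1$.
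\end{theorem}

In dimension two, Karzhemanov and Konovalov allowed the source and the target to differ.

\begin{theorem}\label{KK}\cite{KK}
Let $Z$ be a very general polarized K3 surface of any given degree, and let $A$ be a smooth projective surface with trivial canonical class. Then every dominant rational map $A\rat Z$ is an isomorphism.
\end{theorem}

Our result settles the Calabi--Yau case of Conjecture \ref{conj} in every dimension.

\begin{theorem}\label{mainthm}
Let $Y\subset\PP^N$ be a very general complete intersection of dimension $n\geq 2$ with $K_Y\sim 0$. Let $\varphi:Y\rat Z$ be a dominant rational map to a smooth projective variety. Then either $\varphi$ is birational or $Z$ is rationally connected.
\end{theorem}

For instance, up to birational equivalence, the only non-uniruled variety of positive dimension dominated by a very general quintic threefold is the quintic itself. We do not treat the case in which $K_Y$ is ample.

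The proof is by induction on $n$. Theorem \ref{KK} starts the induction and is used nowhere else. The essential case is that of a map of finite degree $m$ with $p_g(Z)>0$. Degenerate $Y$ to a union $V_1\cup V_2$ whose components meet along a Calabi--Yau complete intersection $D$ of dimension $n-1$. By comparing residues of the volume form and applying the inductive hypothesis to $D$, we show that the limit of $\varphi$ on $V_1$ still has degree $m$ and is totally ramified along $D$. Therefore $\varphi_*$ sends tubes over vanishing cycles of $D$ to classes divisible by $m$.

The map $\varphi$ may be defined only over a finite cover of the parameter space, and we have no control over the ramification of that cover. However, the divisibility holds on every branch, so it is preserved by the full monodromy group. It follows that $\varphi_*a$ is divisible by $m$ for every vanishing class $a$ on $Y$. Since $\varphi_*a\cdot\varphi_*a'=m(a\cdot a')$, the intersection form on the vanishing classes is divisible by $m$, and so $m=1$.

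Induction through a degeneration with two components was used for self-maps in \cite{Chen13}. The valuations in \S 2 are points of the essential skeleton of Kontsevich--Soibelman \cite{KS} and Musta\c{t}\u{a}--Nicaise \cite{MN}. We also need to move integral cycles off arbitrary divisors. That statement is close in spirit to the work of Bloch--Esnault \cite{BE}, and we prove it as part of the induction.

\subsection{Notation and conventions.}
The ground field is $\CC$. A \emph{Calabi--Yau complete intersection} is a smooth complete intersection in $\PP^N$ of dimension $n=N-r\geq 2$ and type $(d_1,\ldots,d_r)$, where $d_i\geq 2$ and $\sum d_i=N+1$. We write $S$ for the variety of tuples of equations which define smooth complete intersections of the given type. \emph{Very general} means outside a countable union of proper closed subsets.

Homology has integer coefficients unless others are indicated. On a smooth projective variety we identify it with cohomology by Poincar\'e duality.

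Let $\varphi:Y\rat Z$ be a dominant map of smooth projective $n$-folds, resolved by a birational morphism $\pi:\tilde Y\to Y$ and a morphism $\psi:\tilde Y\to Z$ with $\tilde Y$ smooth. We put $\varphi_*=\psi_*\pi^*$ and $\varphi^*=\pi_*\psi^*$. These maps are adjoint for the intersection forms on $H_n$. Suppose that a cycle lies in an open set $U\subset Y$ over which $\pi$ is an isomorphism. Its class comes from $H^n_c(U)$, so $\varphi_*$ sends it to the class of the image cycle.

\subsection{Vanishing cycles and tubes}
For a Calabi--Yau complete intersection $Y$ of dimension $n$ we set
$$\Van(Y)=\ker\bigl(H_n(Y)\to H_n(\PP^N)\bigr).$$
This is a direct summand of $H_n(Y)$. Its complexification contains $H^{n,0}(Y)$ and $H^{0,n}(Y)$, so its rank is at least $2$. We use the following part of Lefschetz theory (see \cite{Lamotke} and \cite[Chapters 2, 3]{Voisin03}).

\begin{proposition}\label{lef}
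The group $\Van(Y)$ is generated by the vanishing cycles, and up to sign these form a single orbit of the monodromy group of $S$. For each vanishing cycle $\delta$, this group contains a transformation $a\mapsto a\pm(a\cdot\delta)\delta$. It acts irreducibly on $\Van(Y)\otimes\QQ$.
\end{proposition}

\begin{proposition}\label{bir}
If $Y$ is a very general Calabi--Yau complete intersection, then $\Pic(Y)=\ZZ\,\OO_Y(1)$ and $\Bir(Y)=\{1\}$.
\end{proposition}
\begin{proof}
The first assertion is the theorem of Lefschetz, or of Noether--Lefschetz if $n=2$. Since $K_Y\sim 0$, a birational automorphism is an isomorphism in codimension one. It preserves $\OO_Y(1)$, so it is linear. A general complete intersection of these types has no nontrivial linear automorphism, by \cite{MM} for hypersurfaces and by \cite{CPZ} in general.
\end{proof}

Let $E$ be a smooth divisor in a smooth variety $W$. The \emph{tube map} is the composition of the Thom isomorphism and the boundary map,
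$$T_E:H_i(E)\cong H_{i+2}(W,W\setminus E)\to H_{i+1}(W\setminus E).$$
It is defined with any coefficients, and its kernel is the image of $H_{i+2}(W)$. If $f:W\to W'$ is a morphism with $f^*E'=eE$, then the Thom class of $E'$ pulls back to $e$ times that of $E$. Hence
\begin{equation}\label{tube}
f_*\circ T_E=e\,T_{E'}\circ f_*.
\end{equation}

Finally, let $\cU\to B$ be a smooth morphism to a smooth curve, not necessarily proper, and let $o\in B$. A compact subset of $\cU_o$ has a neighbourhood in $\cU$ which is differentiably a product over a disc. Thus each $c\in H_n(\cU_o)$ determines classes $\spe_b(c)\in H_n(\cU_b)$ for $b$ sufficiently close to $o$. This construction is additive, and it commutes with base change and with morphisms over $B$.

\section{Rational maps in a degeneration with two components}

The induction involves two properties.

\begin{definition}
Let $Y$ be a Calabi--Yau complete intersection of dimension $n$. We say that $Y$ is \emph{primitive} if every dominant rational map from $Y$ to a smooth projective $n$-fold with $p_g>0$ is birational. We say that $Y$ has \emph{movable cycles} if the image of $H_n(U)\to H_n(Y)$ contains $\Van(Y)$ for every nonempty Zariski open set $U\subset Y$.
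\end{definition}

We first recall how top forms behave under finite extensions. Let $M$ be a function field over $\CC$, let $\eta\neq0$ be a rational form of top degree on $M$, and let $v$ be a divisorial valuation of $M$ with value group $\ZZ$ and residue field $k(v)$. Put
$$A(v,\eta)=1+\ord_v(\eta).$$
We call $v$ a \emph{log place} of $\eta$ if $A(v,\eta)=0$. In this case the residue $\Res_v\eta$ is a nonzero top form on $k(v)$. The form $\eta$ is regular on a smooth projective model if and only if $A(v,\eta)>0$ for all $v$.

Suppose that the divisor of $\eta$ on a smooth model is $-\Delta$, where $\Delta$ is reduced with simple normal crossings. Then the log places with a centre on this model are the components of $\Delta$ and the divisors obtained by repeatedly blowing up strata (cf.\ \cite[\S 2.3]{KM}).

\begin{lemma}\label{res}
Let $L/M$ be a finite extension and let $w$ be an extension of $v$ to $L$, with ramification index $e_w$. Then $A(w,\eta)=e_wA(v,\eta)$. If these numbers vanish, then $\Res_w\eta=e_w\Res_v\eta$ as forms on $k(w)$. In particular, $\eta$ is regular on $M$ if and only if it is regular on $L$.
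\end{lemma}
\begin{proof}
At the generic point of the divisor of $v$, write
$$\eta=\epsilon\,x^{A(v,\eta)}\,\frac{dx}{x}\wedge dy_1\wedge\cdots\wedge dy_l,$$
where $x$ is a uniformizer, $\epsilon$ is a unit, and the $y_i$ restrict to a transcendence basis of $k(v)$. They also give a transcendence basis of $k(w)$. Now $x$ is a unit times the $e_w$-th power of a uniformizer of $w$, and substitution gives both formulas.
\end{proof}

We will also use that restrictions and extensions of divisorial valuations in a finite extension are divisorial, and that
\begin{equation}\label{fund}
[L:M]=\sum_{w|v}e_w\,[k(w):k(v)].
\end{equation}

Fix a type $(d_1,\ldots,d_r)$ with $n\geq3$. Choose general forms $F_1,\ldots,F_{r-1}$ of degrees $d_1,\ldots,d_{r-1}$ and general forms $F,G,H$ of degrees $d_r,d_r-1,1$. Let $X\subset\PP^N$ be the smooth $(n+1)$-fold defined by the $F_i$, and put
$$V_1=X\cap\{H=0\},\qquad V_2=X\cap\{G=0\},\qquad D=V_1\cap V_2,$$
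$$Y_t=X\cap\{GH=tF\}.$$
The divisor $Y_0=V_1+V_2$ has simple normal crossings. The variety $D$ is a Calabi--Yau complete intersection of dimension $n-1$ in its linear span.

Let $\alpha$ be a generator of the trivial bundle $\omega_X(d_r)$ and let $\Omega=\alpha/(GH)$. This is a top form on $X$ with divisor $-V_1-V_2$. Regard $t=GH/F$ as a function on $X$. For a constant $c$ we have $\alpha/(GH-cF)=t\,\Omega/(t-c)$. Taking residues along $Y_c$ shows that
\begin{equation}\label{rel}
\Omega=\frac{dt}{t}\wedge\omega,
\end{equation}
where $\omega$ is a nowhere vanishing regular $n$-form on the generic member of the pencil.

Let $B$ be a smooth irreducible curve with a nonconstant map to the $t$-line. Let $o\in B$ be a point over $t=0$, with local parameter $s$ and ramification index $k$. Define
$$\cY=\{GH=tF\}\subset X\times B,\qquad L=\CC(\cY).$$
Then $L$ is a finite extension of $\CC(X)$. The fibre of $\cY$ over $o$ is $V_1\cup V_2$, and $\cY\to B$ is smooth at the points of this fibre outside $D$. Let $w_i$ be the valuation of $L$ given by $V_i\times\{o\}$. We have $w_i(s)=1$ and $\Res_{w_i}\Omega=k\Res_{V_i}\Omega$.

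\begin{lemma}\label{places}
Let $w$ be a log place of $\Omega$ in $L$ whose centre on $B$ is $o$. Assume that $w\neq w_1,w_2$. Then $k(w)=\CC(D)(z)$ for some $z$, and $\Res_w\Omega$ has simple poles along $z=0$ and $z=\infty$. The residues there are opposite forms on $\CC(D)$.
\end{lemma}
\begin{proof}
By Lemma \ref{res}, the restriction of $w$ to $\CC(X)$ is a log place of $\Omega$. Its centre is therefore $V_1$, $V_2$ or $D$. In the first two cases $w$ would be $w_1$ or $w_2$. So the centre of $w$ on $\cY$ is $D\times\{o\}$.

Near a general point of $D$, choose local equations $h,g$ of $V_1,V_2$ with $t=gh$. \'Etale locally, $\cY$ is the product of a smooth variety and the toric surface $gh=s^k$. The form $\Omega$ is a unit times the product of a volume form on the first factor and $d\log g\wedge d\log h$.

Take the minimal resolution of this transversal $A_{k-1}$ singularity. Over a dense open subset of $D$, the new central fibre is a chain in which $V_1$ and $V_2$ are joined by $k-1$ $\PP^1$-bundles. It has simple normal crossings, and the divisor of $\Omega$ is minus this fibre. Hence $w$ is one of the $\PP^1$-bundles, or is obtained by repeatedly blowing up the double loci of the chain.

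In either case its divisor is generically a $\PP^1$-bundle over $D$, and the horizontal poles of $\Res_w\Omega$ are simple poles along two disjoint sections. The two residues add up to zero by the residue theorem on $\PP^1_{\CC(D)}$.
\end{proof}

Put $B^*=B\setminus\{o\}$ and assume that $\cY^*=\cY|_{B^*}$ is smooth over $B^*$. By a \emph{family of maps of degree $m$} we mean a diagram
$$\cY^*\stackrel{\pi}{\longleftarrow}\tilde\cY\stackrel{\psi}{\longrightarrow}\cZ$$
of smooth projective families of irreducible $n$-folds over $B^*$ with the following properties: each $\pi_b$ is birational, each $\psi_b$ is generically finite of degree $m$, and $p_g(\cZ_b)>0$. We write $\varphi_b=\psi_b\circ\pi_b^{-1}$ and $M=\CC(\cZ)$. Thus $\CC(B)\subset M\subset L$ and $[L:M]=m$.

The next proposition is the main geometric step.

\begin{proposition}\label{ram}
Assume that $D$ is primitive and that $\Bir(D)=\{1\}$. Given a family of maps of degree $m$, let $v$ be the restriction of $w_1$ to $M$. Then $[\CC(V_1):k(v)]=m$, and the valuation $\ord_D$ of $\CC(V_1)$ has ramification index $m$ over $k(v)$.
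\end{proposition}
\begin{proof}
The generic fibre of $\cZ$ carries a nonzero regular $n$-form, and its pull-back is a $\CC(B)$-multiple of $\omega$. By \eqref{rel}, $\Omega$ is therefore the pull-back of a top form on $M$, which we also denote by $\Omega$.

By Lemma \ref{res}, $v$ is a log place of $\Omega$. Let $\theta=\Res_v\Omega$. The pull-back of $\theta$ to $V_1$ has divisor $-D$, so its only log place is $\ord_D$. Let $u$ be the valuation of $k(v)$ below $\ord_D$. By Lemma \ref{res} again, $u$ is the only log place of $\theta$, and $\ord_D$ is its only extension to $\CC(V_1)$.

The form $\theta'=\Res_u\theta$ pulls back to a nonzero regular form on $D$, so it is regular on $k(u)$. Since $D$ is primitive, every embedding $k(u)\to\CC(D)$ over $\CC$ is an isomorphism. Since $\Bir(D)=\{1\}$, there is exactly one such embedding. Call it $\iota$.

We claim that $w_1$ is the only extension of $v$ to $L$. Let $w$ be any extension. It is a log place of $\Omega$, and its centre on $B$ is $o$. Let $y$ be a log place of $\Res_w\Omega$ with residue field $\CC(D)$. Then $y$ restricts to a log place of $\theta$, which must be $u$. The induced map of residue fields must be $\iota$. Applying Lemma \ref{res} twice, we get
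\begin{equation}\label{sign}
\Res_y\Res_w\Omega\ \in\ \ZZ_{>0}\cdot\iota(\theta').
\end{equation}
If $w\neq w_1,w_2$, then Lemma \ref{places} provides two places $y$ for which the left hand sides are opposite. This contradicts \eqref{sign}. If $w=w_2$, we apply \eqref{sign} to both $w_1$ and $w_2$ with $y=\ord_D$. This contradicts
$$\Res_D\Res_{V_1}\Omega=-\Res_D\Res_{V_2}\Omega,$$
and the claim is proved.

As $s\in M$ and $w_1(s)=1$, we have $e_{w_1}=1$. So \eqref{fund} gives $[\CC(V_1):k(v)]=m$. Now apply \eqref{fund} to $u$. Its only extension to $\CC(V_1)$ is $\ord_D$, and the residue extension $\iota$ is trivial. Hence the ramification index is $m$.
\end{proof}

For small $t\neq0$ we define
$$\tau:\Van(D)\subset H_{n-1}(D)\stackrel{T_D}{\longrightarrow}H_n(V_1\setminus D)\stackrel{\spe_t}{\longrightarrow}H_n(Y_t).$$
Tubes are boundaries in $V_1$, so the image of $\tau$ lies in $\Van(Y_t)$. For $b\in B$ over $t$, we identify $\cY_b$ with $Y_t$.

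\begin{proposition}\label{div}
Assume that $D$ is primitive and has movable cycles, and that $\Bir(D)=\{1\}$. Let $\gamma\in\Van(D)$.
\begin{enumerate}
\item If $\Sigma\subset\cY^*$ is a proper closed subset, then $\tau(\gamma)$ is in the image of $H_n(\cY_b\setminus\Sigma_b)$ for all $b\neq o$ close to $o$.
\item For any family of maps of degree $m$, we have $\varphi_{b*}\tau(\gamma)\in mH_n(\cZ_b)$ for all $b\neq o$ close to $o$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The closure of $\Sigma$ in $\cY$ does not contain $V_1\times\{o\}$. Remove this closure and $V_2\times\{o\}$ from $\cY$. We obtain an open set $\cU$, smooth over $B$, whose central fibre $U$ is a dense open subset of $V_1\setminus D$.

Choose an open set $V^\circ\subset V_1$ which meets $D$ and satisfies $V^\circ\setminus D\subset U$. Put $D^\circ=V^\circ\cap D$. Since $D$ has movable cycles, $\gamma$ comes from a class $\gamma^\circ\in H_{n-1}(D^\circ)$. Let $c\in H_n(U)$ be the image of $T_{D^\circ}(\gamma^\circ)$. Then $\tau(\gamma)$ is the image of $\spe_b(c)\in H_n(\cU_b)$.

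(2) Let $v$ and $u$ be as in the previous proof. Choose a smooth model $\cW\to B$ of $M$ on which $v$ is given by a divisor $Q$. Since $v(s)=1$, after shrinking $\cW$ around the generic point of $Q$ we may assume that $\cW$ is smooth over $B$ with central fibre $Q$. We may also assume that the birational map $\cW\setminus Q\rat\cZ$ is a morphism.

Take $\cU$ as in (1), so small that $\pi$ is an isomorphism over $\cU\setminus U$ and the map $\Phi:\cU\rat\cW$ is a morphism. On central fibres we get a morphism $\Phi_o:U\to Q$, which induces the inclusion $k(v)\subset\CC(V_1)$.

Next choose a smooth model $Q'$ of $k(v)$ on which $u$ is given by a smooth divisor $D'$, with $Q'\setminus D'$ an open subset of $Q$. By Proposition \ref{ram}, we can choose $V^\circ$ so that $\Phi_o$ induces a morphism $f:V^\circ\to Q'$ with $f^*D'=mD^\circ$. Choose $\gamma^\circ$ and $c$ as in (1).

By \eqref{tube}, the class $\Phi_{o*}c$ lies in $mH_n(Q)$. Therefore
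$$\Phi_{b*}\spe_b(c)=\spe_b(\Phi_{o*}c)\in mH_n(\cW_b).$$
The image of this class in $H_n(\cZ_b)$ is $\varphi_{b*}\tau(\gamma)$, because $\pi_b$ is an isomorphism over $\cU_b$.
\end{proof}

We now show that there are enough tubes.

\begin{lemma}\label{gcd}
For small $t\neq0$, the integers $\tau(\gamma)\cdot a$, where $\gamma\in\Van(D)$ and $a\in\Van(Y_t)$, have no common prime factor.
\end{lemma}
\begin{proof}
Using the Fubini--Study metric, set
$$C_t=\{x\in X:\|GH-tF\|(x)\geq\varepsilon\}.$$
Here $\varepsilon>0$ is smaller than all the positive critical values of $\|GH\|$, which are finite in number. Then $C_0$ is a deformation retract of $X\setminus Y_0$. For small $t$, it is isotopic to $C_t$ inside $X\setminus Y_t$. Let $j$ be the resulting map from the homology of $X\setminus Y_0$ to that of $X\setminus Y_t$. Consider the composition
\begin{equation}\label{comp}
H_{n-1}(D)\stackrel{T_D}{\to}H_n(V_1\setminus D)\stackrel{T}{\to}H_{n+1}(X\setminus Y_0)\stackrel{j}{\to}H_{n+1}(X\setminus Y_t),
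\end{equation}
where $T$ is the tube map of the divisor $V_1\setminus D$ in $X\setminus V_2$.

Over a compact cycle in $V_1\setminus D$, each normal disc meets $Y_t$ transversally in one point when $t$ is small. So $j\circ T=T_{Y_t}\circ\spe_t$, and \eqref{comp} sends $\gamma\in\Van(D)$ to $T_{Y_t}\tau(\gamma)$.

Let $p$ be a prime, and take coefficients in $\FF_p$. The kernel of $T_D$ has dimension at most $1$, because
$$H_{n+1}(V_1,\FF_p)\cong H^{n-1}(V_1,\FF_p)\cong H^{n-1}(\PP^N,\FF_p).$$
The map $T$ is injective, because $X\setminus V_2$ is affine of dimension $n+1$ and so has no homology in degree $n+2$.

The map $j$ is injective too. Indeed, $-\log\|GH-tF\|$ is a strictly plurisubharmonic exhaustion of $X\setminus Y_t$, and $C_t$ is a regular sublevel set. By Morse theory, as in \cite{AF}, $X\setminus Y_t$ is obtained from $C_t$ up to homotopy by attaching cells of dimension at most $n+1$.

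Since $\Van(D)$ is a direct summand of rank at least $2$, some $\gamma\in\Van(D)$ has nonzero image modulo $p$ under \eqref{comp}. Thus $T_{Y_t}\tau(\gamma)$ is not divisible by $p$ in $H_{n+1}(X\setminus Y_t)$. This group is free, as $X\setminus Y_t$ is affine of dimension $n+1$. Hence some class
$$\xi\in H^{n+1}(X\setminus Y_t)\cong H_{n+1}(X,Y_t)$$
takes a value prime to $p$ on $T_{Y_t}\tau(\gamma)$. That value is $\pm\,\tau(\gamma)\cdot\partial\xi$, and $\partial\xi\in\Van(Y_t)$.
\end{proof}

\begin{proposition}\label{gen}
Let $t\neq0$ be small and let $\Lambda\subset H_n(Y_t)$ be a subgroup invariant under the monodromy group of $S$. If $\Lambda$ contains $\tau(\Van(D))$, then it contains $\Van(Y_t)$.
\end{proposition}
\begin{proof}
Let $\gamma\in\Van(D)$ and let $\delta$ be a vanishing cycle of $Y_t$. The Picard--Lefschetz formula gives $(\tau(\gamma)\cdot\delta)\,\delta\in\Lambda$. The vanishing cycles are conjugate up to sign and generate $\Van(Y_t)$, so
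$$(\tau(\gamma)\cdot\delta)\Van(Y_t)\subset\Lambda.$$
By Lemma \ref{gcd}, the integers $\tau(\gamma)\cdot\delta$ generate the unit ideal.
\end{proof}

\section{Proof of the main theorem}

We first treat targets which carry a regular top form.

\begin{theorem}\label{prim}
A very general Calabi--Yau complete intersection $Y$ of dimension $n\geq2$ is primitive and has movable cycles.
\end{theorem}

\begin{proof}
We begin by spreading out a counterexample. The diagrams $Y\leftarrow\tilde Y\to Z$ which violate primitivity are parametrized by countably many varieties over $S$. The same holds for the proper closed subsets $\Sigma\subset Y$ such that $\Van(Y)$ is not contained in the image of $H_n(Y\setminus\Sigma)$. To see the latter, stratify the relative Hilbert schemes so that the pairs $(Y,\Sigma)$ are topologically locally trivial over each stratum.

If none of these parameter varieties dominates $S$, the theorem holds. Otherwise we take a multisection of one of them and shrink it. We obtain a dense open set $S^\circ\subset S$ and a finite \'etale cover $S'\to S^\circ$ which carries one of the following.
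\begin{enumerate}
\item[(a)] A topologically locally trivial family of proper closed subsets $\Sigma_{\sigma'}\subset Y_\sigma$, such that $\Van(Y_\sigma)$ is never contained in the image of $H_n(Y_\sigma\setminus\Sigma_{\sigma'})$.
\item[(b)] A family of dominant maps $\varphi_{\sigma'}:Y_\sigma\rat Z_{\sigma'}$ of degree $m\geq2$ with $p_g(Z_{\sigma'})>0$, whose targets and resolutions form smooth projective families.
\end{enumerate}
Here $\sigma'\in S'$ lies over $\sigma\in S^\circ$. We exclude both possibilities by induction on $n$.

Suppose that $n=2$ and let $Y$ be very general. For a proper closed subset $\Sigma\subset Y$, the image of $H_2(Y\setminus\Sigma)$ is the kernel of $H^2(Y)\to H^2(\Sigma)$. It consists of the classes orthogonal to the curves in $\Sigma$. It contains $\Van(Y)$, since $\Pic(Y)=\ZZ\,\OO_Y(1)$. This excludes (a).

In case (b), the surfaces $Z_{\sigma'}$ have $\kappa=0$, $q=0$ and $p_g=1$. Their minimal models are K3 surfaces, which form a polarized family after shrinking $S'$. The map of local systems $\varphi^*$ sends $H^{2,0}(Z_{\sigma'})$ onto $H^{2,0}(Y_\sigma)$. The periods of the complete intersections $Y_\sigma$ depend on $19$ parameters, so those of the $Z_{\sigma'}$ do too. Hence the family dominates a moduli space of polarized K3 surfaces, and this contradicts Theorem \ref{KK}.

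Now let $n\geq3$. In the construction of \S 2, choose $F_1,\ldots,F_{r-1},F,G,H$ very general. By induction and Proposition \ref{bir}, $D$ is primitive, has movable cycles and satisfies $\Bir(D)=\{1\}$. Moreover, the point
$$\sigma(t)=(F_1,\ldots,F_{r-1},GH-tF)$$
lies in $S^\circ$ for all but finitely many $t$.

Pull $S'$ back to the $t$-line, and extend the result to a finite cover of the line by a smooth, possibly disconnected curve. For small $t\neq0$, each point of $S'$ over $\sigma(t)$ is close to one of the finitely many points $o$ of this curve over $0$. We may apply Proposition \ref{div} to a Zariski neighbourhood of each $o$, and to a finite set of generators of $\Van(D)$. Thus, for one sufficiently small $t\neq0$, its conclusions hold at \emph{all} the points of $S'$ over $\sigma(t)$.

In case (a), define for $\sigma\in S^\circ$
$$\Lambda_\sigma=\bigcap_{\sigma'\mapsto\sigma}\operatorname{Im}\bigl(H_n(Y_\sigma\setminus\Sigma_{\sigma'})\to H_n(Y_\sigma)\bigr).$$
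These groups form a local subsystem on $S^\circ$. Since $\pi_1(S^\circ)\to\pi_1(S)$ is surjective, $\Lambda_{\sigma(t)}$ is invariant under the monodromy group of $S$. It contains $\tau(\Van(D))$ by Proposition \ref{div}(1). By Proposition \ref{gen} it contains $\Van(Y_t)$, a contradiction.

In case (b), define instead
$$\Lambda_\sigma=\bigcap_{\sigma'\mapsto\sigma}\{a\in H_n(Y_\sigma):\varphi_{\sigma'*}a\in mH_n(Z_{\sigma'})\}.$$
This is again a local subsystem on $S^\circ$. By Propositions \ref{div}(2) and \ref{gen}, we have
\begin{equation}\label{all}
\Van(Y_t)\subset\Lambda_{\sigma(t)}.
\end{equation}

Consider also the subspaces
$$N_\sigma=\bigcap_{\sigma'\mapsto\sigma}\{a\in\Van(Y_\sigma)\otimes\QQ:\varphi_{\sigma'}^*\varphi_{\sigma'*}a=ma\},$$
which are monodromy invariant for the same reason. Let $\omega_\sigma$ be a nonzero regular $n$-form on $Y_\sigma$. For each $\sigma'$, it is the pull-back of a regular form $\eta$ on $Z_{\sigma'}$, and $\varphi_{\sigma'*}\omega_\sigma=m\eta$. Hence $\omega_\sigma\in N_\sigma\otimes\CC$, and $N_\sigma\neq0$. By irreducibility, $N_\sigma=\Van(Y_\sigma)\otimes\QQ$.

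Let $\varphi$ be one of the maps over $\sigma(t)$. For $a,a'\in\Van(Y_t)$ we obtain
$$\varphi_*a\cdot\varphi_*a'=a\cdot\varphi^*\varphi_*a'=m\,(a\cdot a').$$
By \eqref{all}, the left hand side is divisible by $m^2$. So $m$ divides $a\cdot a'$ for all $a,a'\in\Van(Y_t)$. Since $\tau(\Van(D))\subset\Van(Y_t)$, Lemma \ref{gcd} gives $m=1$. This excludes (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
We take $Y$ as in Proposition \ref{bir} and Theorem \ref{prim}. Suppose that $Z$ is not rationally connected. The base of its maximal rationally connected fibration has positive dimension, and it is not uniruled by \cite{GHS}. If the map from $Y$ to this base is birational, then so is $\varphi$. We may therefore assume that $Z$ is not uniruled and has dimension $q>0$. By \cite{BDPP}, $K_Z$ is pseudo-effective. Let $\pi:\tilde Y\to Y$ and $\psi:\tilde Y\to Z$ resolve $\varphi$.

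Write $\OO_Y(\pi_*\psi^*K_Z)=\OO_Y(i)$. Pseudo-effectivity gives $i\geq0$. Pull-back of forms defines a nonzero map $\OO_Y(i)\to\Omega^q_Y$ outside a subset of codimension two, and hence on all of $Y$. So $H^0(Y,\Omega_Y^q)\neq0$. By the Lefschetz theorem, $q=n$.

Now $K_{\tilde Y}-\psi^*K_Z$ is linearly equivalent to an effective divisor, and $K_{\tilde Y}$ has numerical dimension zero. Hence $K_Z$ has numerical dimension zero. A smooth projective variety with this property has Kodaira dimension zero \cite[V.4.9]{Nakayama}. Choose $l>0$ and a nonzero section of $\OO_Z(lK_Z)$. Its pull-back to $Y$ is a constant multiple of $\beta^{\otimes l}$, where $\beta$ generates $H^0(Y,K_Y)$.

Choose a nonzero rational $n$-form $\eta$ on $Z$ and write $\beta=f\,\varphi^*\eta$ with $f\in\CC(Y)$. Then $f^l\in\CC(Z)$, so $M=\CC(Z)(f)$ is a Galois extension of $\CC(Z)$. The form $\beta$ descends to $M$, and it is regular there by Lemma \ref{res}. Since $Y$ is primitive, $M=\CC(Y)$.

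The Galois group of $\CC(Y)$ over $\CC(Z)$ is a subgroup of $\Bir(Y)=\{1\}$. Therefore $\CC(Z)=\CC(Y)$, and $\varphi$ is birational.
\end{proof}

\end{document}
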